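\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{indentfirst}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}

\DeclareMathOperator{\jac}{Jac}

\title{A short proof of a characterization\\ of Keller maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider $n$ polynomials $f_1,\dots,f_n$ in $n$ variables over a field
of characteristic zero. J\k{e}drzejewicz proved that an irreducible
polynomial $g$ divides their jacobian exactly when $g^2$ divides
$w(f_1,\dots,f_n)$ for some irreducible $w$. Consequently, the Keller
maps are the polynomial maps under which every irreducible polynomial
pulls back to a square-free one. We give a short, self-contained proof.
Both implications come from one congruence, obtained by differentiating
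a relation of least degree among $f_1,\dots,f_n$ modulo $g$. The
polynomial $w$ is given by a formula, and its irreducibility follows
by Eisenstein's argument.
\end{abstract}

\begin{table}[b]\footnotesize\hrule\vspace{1mm}
Keywords: Keller map, jacobian determinant, square-free polynomial.\\
2020 Mathematics Subject Classification:
Primary 13F20, Secondary 14R15.
\end{table}

\section{Introduction}

We work over an arbitrary field $k$ of characteristic zero and write
$A=k[x_1,\dots,x_n]$, where $n\geqslant 1$. The jacobian determinant of
$f_1,\dots,f_n\in A$ is denoted by $\jac(f_1,\dots,f_n)$. When it is a
nonzero constant, $(f_1,\dots,f_n)$ is called a Keller map. The Jacobian
Conjecture, which goes back to \cite{Keller}, predicted that all Keller
maps are invertible. In July 2026 Alp\"oge announced a counterexample
for $n=3$, and hence for all $n\geqslant 3$ (see \cite{Essen},
\cite{Gao}).

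\medskip

Bakalarski (\cite{Bakalarski}, Theorem~3.7) recognized the automorphisms
among complex polynomial endomorphisms by the property of preserving
irreducibility. J\k{e}drzejewicz found the counterpart for Keller maps:
their endomorphisms are those that send each irreducible polynomial to a
square-free one (\cite{J}, Theorem~5.1). He deduced this from a
description of the irreducible factors of an arbitrary jacobian
(\cite{J}, Theorem~4.1). His proof uses a characterization of rings of
constants of derivations, the lifting of derivations from a factor
algebra, Ehrenfeucht's irreducibility theorem, and an induction on the
number of polynomials. De Bondt and Yan (\cite{BY}, Theorem~2.1) added
an equivalent condition on square-free polynomials, and J\k{e}drzejewicz
and Zieli\'nski (\cite{JZ}, Theorem~2.3) treated $r\leqslant n$
polynomials. Both papers rely on the original proof. Coefficients in a
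unique factorization domain are considered in \cite{JMZ}.

Trushin (\cite{T}, Section~3) recently gave a geometric proof of the
square-free characterization for algebraically closed $k$, using tangent
spaces and generic smoothness. He shows that each component of the zero
set of the jacobian is contracted or branching. For a contracted
component his polynomial $w$ is a product of two irreducibles, so the
argument does not give the statement of \cite{J}, where $w$ must be
irreducible.

\medskip

Here we prove both theorems of J\k{e}drzejewicz in full, together with
the condition of de Bondt and Yan (Theorems~\ref{t1} and~\ref{t2}). We
assume only linear algebra, unique factorization with Gauss's lemma, and
the notion of transcendence degree. There are two simplifications.
First, we take a relation $v$ among $f_1,\dots,f_n$ modulo $g$ of
\emph{least degree}. Then a single congruence decides whether $g$
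divides the jacobian, and the converse implication needs no induction.
Second, when $v$ is not the required polynomial $w$, we can take
$w=a^2+\pi y_nv^2$, where $a$ is a relation among $f_1,\dots,f_{n-1}$
and $\pi$ is an auxiliary prime. This replaces Ehrenfeucht's theorem.

Several ingredients are borrowed. The existence of an irreducible
relation, the computation leading to the congruence (\ref{e2}), and the
idea of building $w$ from the squares of two relations are in \cite{J}.
Differentiating a relation of least degree is the classical way to prove
the jacobian criterion for algebraic independence (\cite{H},
Section~3.10), and Lemma~\ref{l2} is that criterion on a hypersurface.
Our condition $(\ast)$ is an algebraic form of the dichotomy of
\cite{T}, which is also implicit in \cite{J} and \cite{BY}. Eliminating
a variable from two coprime relations is suggested in \cite{BY}, after
Theorem~2.1. No result of these works is used in our proof.

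\medskip

Section~\ref{preliminaries} fixes the notation, and Section~\ref{lemmas}
contains three lemmas. The theorem on factors of jacobians is proved in
Section~\ref{main} and applied to Keller maps in Section~\ref{keller}.
Section~\ref{remarks} gives an example and the extension to fewer than
$n$ polynomials.

\section{Preliminaries}

\label{preliminaries}

A polynomial is square-free if it is not divisible by the square of any
irreducible polynomial. In particular, $0$ is not square-free.

\medskip

Fix an irreducible polynomial $g\in A$, and let $K$ be the field of
fractions of $A/(g)$. For $q\in A$ let $\nabla q\in K^n$ be the vector
of partial derivatives of $q$, reduced modulo $g$. Thus
$g\mid\jac(q_1,\dots,q_n)$ if and only if
$\nabla q_1,\dots,\nabla q_n$ are linearly dependent over $K$.

\medskip

A \emph{relation} for a tuple $p=(p_1,\dots,p_m)\in A^m$ is a nonzero
polynomial $u\in k[y_1,\dots,y_m]$ such that $g\mid u(p)$. A relation is
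never constant, so the empty tuple has none. A relation for $p$ of least
total degree is called \emph{minimal}. We write $u_i$ for
$\partial u/\partial y_i$. If $u(p)=gh$ with $h\in A$, then the chain
rule gives
\begin{equation}
\label{e1}
u_1(p)\nabla p_1+\dots+u_m(p)\nabla p_m=h\nabla g
\qquad\mbox{in }K^n.
\end{equation}

\section{Preparatory lemmas}

\label{lemmas}

\begin{lm}
\label{l1}
{\bf a)} Every tuple in $A^n$ has a relation.

\smallskip

\noindent
{\bf b)} A minimal relation $u$ for a tuple $p\in A^m$ is irreducible,
and $g\nmid u_i(p)$ whenever $y_i$ occurs in $u$.
\end{lm}

\begin{proof}
{\bf a)} The residues of $x_1,\dots,x_n$ generate $K$ over $k$ and
satisfy the equation $g=0$. So $K$ has transcendence degree less than
$n$, and any $n$ of its elements are algebraically dependent over $k$.

\smallskip

\noindent
{\bf b)} Since $g$ is prime, some irreducible factor of $u$ is a
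relation for $p$. By minimality it equals $u$ up to a scalar. If $y_i$
occurs in $u$, then $u_i\neq 0$, as the characteristic is zero. Since
$\deg u_i<\deg u$, the polynomial $u_i$ is not a relation for $p$.
\end{proof}

\begin{lm}
\label{l2}
A tuple $p=(p_1,\dots,p_{n-1})\in A^{n-1}$ has a relation if and only if
$g\mid\jac(p_1,\dots,p_{n-1},g)$.
\end{lm}

\begin{proof}
If $p$ has a relation, take a minimal one. By Lemma~\ref{l1}.b,
equation (\ref{e1}) is then a nontrivial linear dependence among
$\nabla p_1,\dots,\nabla p_{n-1},\nabla g$.

If $p$ has no relation, then for each $j$ a minimal relation $u$ for
$(p_1,\dots,p_{n-1},x_j)$ must involve $y_n$. The coefficient of
$\nabla x_j$ in (\ref{e1}) is therefore nonzero in $K$. Hence the span
of the $n$ vectors $\nabla p_1,\dots,\nabla p_{n-1},\nabla g$ contains
the standard basis $\nabla x_1,\dots,\nabla x_n$ of $K^n$, and these $n$
vectors are independent.
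\end{proof}

From now on $B=k[y_1,\dots,y_{n-1}]$.

\begin{lm}
\label{l3}
Let $a\in B$ be non-constant, and let $v\in B[y_n]\setminus B$ be
irreducible. Then $w=a^2+\pi y_nv^2$ is irreducible for some $\pi\in B$.
\end{lm}

\begin{proof}
Degrees and coefficients refer to the variable $y_n$. Let $\ell\in B$ be
the leading coefficient of $v$, and let $\pi$ be an irreducible factor
of $1+a\ell$. Then $\pi\nmid a$ and $\pi\nmid\ell$.

Suppose that $w=st$. The leading coefficient $\pi\ell^2$ of $w$ is not
divisible by $\pi^2$, so one factor, say $s$, keeps its degree modulo
$\pi$. But modulo $\pi$ the product $st\equiv a^2$ is nonzero of degree
$0$. Hence $s\in B$. Then $s$ divides the constant coefficient $a^2$ of
$w$, and so also $w-a^2=\pi y_nv^2$. None of the irreducible polynomials
$\pi$, $y_n$, $v$ divides $a$, so $s$ is a unit.
\end{proof}

\section{Irreducible factors of jacobians}

\label{main}

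\begin{tw}[J\k{e}drzejewicz; condition $(iii)$ by de Bondt and Yan]
\label{t1}
For every $f=(f_1,\dots,f_n)\in A^n$ and every irreducible $g\in A$,
these three statements are equivalent:

\smallskip

\noindent
$(i)$ \ $g\mid\jac(f)$,

\smallskip

\noindent
$(ii)$ \ $g^2\mid w(f)$ for some irreducible $w\in k[y_1,\dots,y_n]$,

\smallskip

\noindent
$(iii)$ \ $g^2\mid w(f)$ for some square-free $w\in k[y_1,\dots,y_n]$.
\end{tw}

\begin{proof}
Let $v$ be a minimal relation for $f$, and write $v(f)=gh$. After
renumbering the $f_i$ and the $y_i$, we may assume that $y_n$ occurs in
$v$. By Lemma~\ref{l1}, $v$ is irreducible and $g\nmid v_n(f)$. Put
$f'=(f_1,\dots,f_{n-1})$. Applying
$\det(\nabla f_1,\dots,\nabla f_{n-1},\,\cdot\,)$ to equation
(\ref{e1}) for $v$ and $f$, we get
\begin{equation}
\label{e2}
v_n(f)\,\jac(f)\equiv h\,\jac(f_1,\dots,f_{n-1},g)\pmod g.
\end{equation}
By Lemma~\ref{l2}, it follows that $(i)$ is equivalent to the condition
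\begin{equation}
g\mid h\quad\mbox{or}\quad f'\mbox{ has a relation.}\tag{$\ast$}
\end{equation}

\noindent
$(\ast)\Rightarrow(ii)$ \
If $g\mid h$, take $w=v$. If $a\in B$ is a relation for $f'$, take
$w=a^2+\pi y_nv^2$ from Lemma~\ref{l3}. Then $g^2\mid w(f)$, because $g$
divides both $a(f')$ and $v(f)$.

\medskip

\noindent
$(ii)\Rightarrow(iii)$ \ Irreducible polynomials are square-free.

\medskip

\noindent
$(iii)\Rightarrow(\ast)$ \
Suppose that $(\ast)$ fails. Then $v$ divides every relation $u$ for
$f$. Otherwise, by Gauss's lemma, $u$ and $v$ would be coprime as
polynomials in $y_n$ over the field of fractions of $B$. Clearing
denominators in B\'ezout's identity would give a nonzero element
$su+tv$ of $B$, with $s,t\in B[y_n]$, and this would be a relation for
$f'$.

Now let $w\neq 0$ and $g^2\mid w(f)$. Then $w=vu$ for some $u$, and
$g^2\mid gh\,u(f)$. Since $g\nmid h$, the polynomial $u$ is a relation
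for $f$ as well. Hence $v^2\mid w$, and $w$ is not square-free.
\end{proof}

\section{The characterization of Keller maps}

\label{keller}

\begin{tw}[J\k{e}drzejewicz; condition $(iii)$ by de Bondt and Yan]
\label{t2}
For every $k$-endomorphism $\varphi$ of $A$, these three statements are
equivalent:

\smallskip

\noindent
$(i)$ \ $\jac(\varphi(x_1),\dots,\varphi(x_n))$ is a nonzero constant,

\smallskip

\noindent
$(ii)$ \ $\varphi$ sends each irreducible polynomial to a square-free one,

\smallskip

\noindent
$(iii)$ \ $\varphi$ sends each square-free polynomial to a square-free one.
\end{tw}

\begin{proof}
For $f=(\varphi(x_1),\dots,\varphi(x_n))$ and $w\in A$ we have
$\varphi(w)=w(f)$. The nonzero constants are the elements of $A$ with no
irreducible divisor. So each of the three statements says that no
irreducible $g$ satisfies the statement with the same number in
Theorem~\ref{t1}.
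\end{proof}

\section{Final remarks}

\label{remarks}

\noindent
{\bf Remark 1.}
The second alternative in $(\ast)$ does occur without the first. Take
the example of Gwo\'zdziewicz and Jelonek from \cite{J}, Section~6:
$f=(x_1,x_1x_2)$ and $g=x_1=\jac(f)$. The relation $v=y_2$ is minimal,
and $g^2\nmid v(f)$. With $a=y_1$, Lemma~\ref{l3} gives the irreducible
polynomial $w=y_1^2+(1+y_1)y_2^3$, for which
$$w(f)=x_1^2\big(1+(1+x_1)x_1x_2^3\big).$$

\bigskip

\noindent
{\bf Remark 2.}
The same proof gives Theorem~2.3 of \cite{JZ}. There
$f=(f_1,\dots,f_r)$ with $1\leqslant r\leqslant n$, the polynomial $w$
has $r$ variables, and $(i)$ says that $g$ divides all $r\times r$
minors of the jacobian matrix. Equivalently,
$\nabla f_1,\dots,\nabla f_r$ are linearly dependent over $K$.

Since $K$ has transcendence degree $n-1$, a tuple without relations
extends to such a tuple of length $n-1$. So Lemma~\ref{l2} and its proof
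show that $p\in A^m$ has a relation if and only if
$\nabla p_1,\dots,\nabla p_m,\nabla g$ are linearly dependent. If $f$
has no relation, all three conditions therefore fail. Otherwise choose a
minimal relation $v$, say involving $y_r$, write $v(f)=gh$, and replace
(\ref{e2}) by
$$v_r(f)\,\nabla f_1\wedge\dots\wedge\nabla f_r=
h\,\nabla f_1\wedge\dots\wedge\nabla f_{r-1}\wedge\nabla g.$$
Again $(i)$ is equivalent to $(\ast)$, now with
$f'=(f_1,\dots,f_{r-1})$. The rest of the proof, including
Lemma~\ref{l3}, holds with $r$ in place of $n$.

\bigskip

\noindent
{\bf Remark 3.}
Characteristic zero enters only through Lemma~\ref{l1}.b, and it cannot
be dropped. In characteristic $p>0$ the pair $f=(x_1,x_2^p)$ has
jacobian $0$, but $x_1^2\mid w(f)$ holds only when $y_1^2\mid w$.

\end{document}
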